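\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\SF}{\operatorname{SF}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ta}{\tau_{SU(3)}}
\newcommand{\sharpP}{\#\mathsf{P}}

\begin{document}

\title[Spliced sums and the complexity of the SU(3) Casson invariant]{Spliced sums and the complexity of\\ the SU(3) Casson invariant}
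\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integer-valued $SU(3)$ Casson invariant is $\sharpP$-hard to compute, even for Dehn surgeries on one fixed three-component link, and even for triangulations of bounded treewidth. Hence it has no surgery formula that can be evaluated in polynomial time, unless $\mathsf{FP}=\sharpP$. The proof uses spliced sums to make the invariant count the solutions of a quadratic congruence.
\end{abstract}

\maketitle

\section{Introduction}

Casson's invariant $\la_{SU(2)}$ is a signed count of the irreducible $SU(2)$ representations of the fundamental group of a homology 3-sphere. The representations are usually difficult to find, but the surgery formula makes them easy to count. For example, if $L$ is a link whose linking numbers vanish, the Casson invariant of the $(1/k_1,\dots,1/k_d)$ surgery on $L$ is a polynomial in the $k_i$ of degree at most three \cite{Ho}.

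A basic problem about the $SU(3)$ Casson invariant has been to find its counterpart of this formula. When Boden and Herald constructed the real-valued invariant $\la_{SU(3)}$, they asked which surgery relations it satisfies, and observed that a positive answer would make it computable by algebraic means \cite{BH1}. Boden, Herald and Kirk then defined the integer-valued invariant $\ta$, whose main attraction was that it is easier to compute and seemed more likely to obey a surgery formula \cite{BHK1}. Their calculations for Brieskorn spheres show that $\ta$ is not of finite type, but are consistent with the conjecture that such a formula exists \cite{BHK2}. Further encouragement came from Boden and Himpel \cite{BHi} who, following \cite{BH3}, expressed the invariant of a spliced sum of $(2,q)$ torus knots through the $SU(2)$ Casson invariants of the two knots.

In this paper we show that no efficient formula exists, unless every counting problem in $\sharpP$, and hence every problem in $\mathsf{NP}$, can be solved in polynomial time. We construct a single three-component link $L\subset S^3$ with vanishing linking numbers for which the function
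$$(k_1,k_2,n)\longmapsto \ta\big(\text{$(1/k_1,1/k_2,1/n)$ surgery on $L$}\big)$$
of three integers written in binary is $\sharpP$-hard (Theorem \ref{thm:link}). Since $L$ is fixed, it does not matter which numerical invariants of $L$ a surgery formula is allowed to use. The obstruction applies, for instance, to any polynomial in the surgery coefficients and their Dedekind sums. We also prove that $\ta$ is $\sharpP$-hard when the input is a triangulation, even one of bounded treewidth (Theorem \ref{thm:tri}).

Hardness theorems are known for quantum invariants \cite{KM,AL,Ga} and for the number of homomorphisms to a finite simple group \cite{KS}. Those invariants come from finite dimensional topological field theories, and their difficulty is caused by large splitting surfaces. They are periodic in $(k_1,k_2,n)$ on the family above, and state sums can be evaluated in polynomial time when the treewidth is bounded \cite{BMS}. For $\ta$, the difficulty already appears on a torus. All of our examples are spliced sums, and we do not determine the complexity of $\ta$ on hyperbolic manifolds, nor that of $\la_{SU(3)}$.

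The argument runs as follows. We splice the Brieskorn sphere $\Sigma(2,3,p)$, along its fiber of order $p$, with an arbitrary knot $J\subset S^3$. As in \cite{BH3,BHi}, most new representations have gluing parameters and contribute nothing, and the isolated ones are reducible on both sides of the torus. When the first summand is a Brieskorn sphere instead of $S^3$, the count of isolated representations contains an additional term, a sum of Tristram--Levine signatures of $J$ at roots of unity (Theorem \ref{thm:splice}). We choose $J$ so that its signature function recognizes the points of a lattice that lie very close to a short arc of a parabola. Counting these points amounts to counting small solutions of a quadratic congruence, and a construction of Manders and Adleman \cite{MA} encodes the subset sum problem in such a congruence.

Section \ref{sec:tools} collects the facts about perturbations and signs that we need. Section \ref{sec:var} describes the $SU(3)$ representations of our spliced sums, and Section \ref{sec:count} counts them. Section \ref{sec:arith} contains the arithmetic, Section \ref{sec:link} constructs the link, and Section \ref{sec:main} proves the main theorems.

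\section{Perturbations and signs for manifolds split along a torus}\label{sec:tools}

Let $M$ be a homology 3-sphere and $\Theta$ the trivial $SU(3)$ connection. For a small generic perturbation $h$ of the Chern--Simons function, the invariant of \cite{BHK1} is
\begin{equation}\label{eq:def}
\ta(M)=\sum_{A\text{ irreducible}}(-1)^{\SF(\Theta,A)}+\sum_{A\text{ reducible}}(-1)^{\SF(\Theta,A)}\,\omega(A,h).
\end{equation}
The sums run over the nontrivial gauge orbits of perturbed flat connections, and $\SF$ is the $su(3)$ spectral flow. The weight $\omega(A,h)$ is built from the $\C^2$ spectral flow to $A$ from base points in the nearby component of reducible flat connections. We use only two of its properties: it is locally constant wherever $H^1(M;\C^2)=0$, and it vanishes near a flat connection with $H^1(M;su(3))=0$. Here and below, cohomology is that of the perturbed de Rham complex twisted by the connection under discussion.

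A compact manifold of perturbed flat orbits, all irreducible or all reducible, is \emph{nondegenerate} if its tangent spaces equal $H^1(M;su(3))$. After any sufficiently small further generic perturbation, such a connected manifold contributes a multiple of its Euler characteristic to \eqref{eq:def}; see \cite{BH2}.

Our perturbations are sums of cylinder functions. Each is obtained by averaging $\psi(\hol A)$ over a thickened bouquet of $d$ loops, where $\psi$ is a smooth conjugation invariant function on $SU(3)^d$. This is the usual enlargement of the class used in \cite{BH1}. The cobordism argument for invariance applies to it (see \cite{BZ}), so it may be used in \eqref{eq:def}. We recall the infinitesimal form of the fact that holonomy determines a connection up to gauge:
\begin{enumerate}
\item[$(*)$] Given a connection $A$ and a finite dimensional space of 1-forms meeting the image of $d_A$ trivially, there are finitely many loops such that $\hol A$ has the same stabilizer as $A$, and the derivative of $\hol$, taken modulo conjugation, is injective on that space.
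\end{enumerate}

Now let $M=X\cup_T E$, where $X$ and $E$ are knot exteriors. Perturbations will be supported away from the torus $T$. An $SU(3)$ connection with nonabelian holonomy on $Y\in\{X,E\}$ is either irreducible or reduces to $S(U(2)\times U(1))\cong U(2)$. We write $G_Y$ for $SU(3)$ or $U(2)$ accordingly, $\fz_Y$ for the center of its Lie algebra $\fg_Y$, and $su(3)=\fg_Y\oplus\fn_Y$. The boundary holonomy is \emph{regular} if its centralizer is a maximal torus, with Lie algebra $\ft$. In that case $H^*(T;su(3))=H^*(T;\R)\otimes\ft$, and an ordering of the eigenlines makes the boundary holonomy a point in the square of the maximal torus. We call the resulting map the \emph{boundary map}.

For $SU(2)$, the next lemma is part of Herald's structure theory \cite{He1}.

\begin{lem}\label{lem:trans}
Let $G$ be $SU(2)$, $U(2)$ or $SU(3)$, and let $\mathcal K$ be a compact set of irreducible perturbed flat $G$ orbits on $Y$ with regular boundary holonomy. After an arbitrarily small further perturbation, the moduli space near $\mathcal K$ is a manifold of dimension $\operatorname{rank}G$ with tangent spaces $H^1(Y;\fg)$, and its boundary map is transverse to any given smooth map. If $G=SU(2)$ and the associated $SO(3)$ connections have trivial stabilizers, the perturbation can be pulled back from $SO(3)$.
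\end{lem}

\begin{proof}
By $(*)$ and compactness, there are cylinder functions $h_1,\dots,h_e$ whose differentials span $H^1(Y;\fg)^*$ at every point of $\mathcal K$. In the last case, apply $(*)$ to $SO(3)$. Add $\sum t_ih_i$ to the perturbation, and consider connections whose pullback to $T$ is a prescribed constant diagonal connection, modulo gauge transformations that are trivial on $T$. The deformation complex of the perturbed flatness equation is then the relative de Rham complex. By the Bianchi identity, the obstruction space is $H^2(Y,T;\fg)\cong H^1(Y;\fg)^*$, and the derivatives in the $t_i$ span it. The implicit function theorem shows that the solutions, with both $t$ and the boundary value allowed to vary, form a manifold on which the boundary map is a submersion.

We have $\chi(Y,T)=0$, $H^0(Y,T;\fg)=0$ and $H^3(Y,T;\fg)\cong\fz^*$, where $\fz$ is the center of $\fg$. So the fiber over a regular value $t$ has dimension $2\operatorname{rank}G-\dim\fz$. Dividing by the residual free action of the maximal torus modulo the center leaves dimension $\operatorname{rank}G$. Sard's theorem completes the proof.
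\end{proof}

The functions $\psi$ used here may be taken with compact support in the set of irreducible tuples. The conjugates of irreducible tuples in $U(2)^d$ form a submanifold of $SU(3)^d$. An equivariant tubular neighborhood therefore extends our $U(2)$ perturbations to $SU(3)$ perturbations, and we do this without comment.

Suppose $A$ is perturbed flat on $M$, nonabelian on both sides and regular on $T$. Regluing its two halves produces a torus of perturbed flat orbits, the \emph{gluing orbit}
$$T_{SU(3)}/\big(\Stab(A|_X)\cdot\Stab(A|_E)\big),$$
where $T_{SU(3)}$ is the maximal torus. We call it \emph{transverse} if restriction gives an isomorphism
$$H^1(X;\fg_X)\oplus H^1(E;\fg_E)\longrightarrow H^1(T;\ft).$$
The next lemma uses a perturbation with definite normal Hessian, in the spirit of the twisting perturbation of \cite{BHK2}.

\begin{lem}\label{lem:normal}
Finitely many transverse gluing orbits with the same groups $G_X$ and $G_E$ can be made nondegenerate by an arbitrarily small perturbation. This perturbation is supported on the sides $Y$ with $G_Y=U(2)$, and on each of them it vanishes to first order at every reducible connection.
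\end{lem}

\begin{proof}
By transversality, the Mayer--Vietoris sequence becomes
$$0\to\ft/(\fz_X+\fz_E)\to H^1(M;su(3))\to H^1(X;\fn_X)\oplus H^1(E;\fn_E)\to0,$$
and the first term is the tangent space of the gluing orbit. On a reducible side $Y$, choose loops by $(*)$ for the spaces $H^1(Y;\fn_Y)$ of the finitely many connections involved. Take $\psi\ge0$ to vanish on all reducible tuples and, near the holonomies of these connections, to equal the squared distance to the reducible tuples. The Hessian of the resulting cylinder function is positive definite on $H^1(Y;\fn_Y)$.

Let $h'$ be the sum of these functions over the reducible sides. The gluing orbits remain critical when $th'$ is added, and the null space of the Hessian of $h'$ on $H^1(M;su(3))$ is exactly $\ft/(\fz_X+\fz_E)$. By first order perturbation theory, all the other zero eigenvalues disappear for small $t>0$.
\end{proof}

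We need the spectral flow only modulo two, and it is convenient to split it by determinant lines. Let $G$ be $SU(2)$ or $SU(3)$. For any connection and perturbation on $Y$, the perturbed differential plus its adjoint is a Fredholm operator from even to odd forms, with either absolute or relative boundary conditions. The space of connections and perturbations is contractible. Hence a choice at $\Theta$, which involves only ordinary cohomology, orients the lines $\det H^*(Y;\fg)$ and $\det H^*(Y,T;\fg)$ at all perturbed flat connections.

These orientations vary continuously. They are gauge invariant because the gauge group of $Y$ is connected. If the complex splits along a path from $\Theta$, the orientation is the product of those of the summands, and a complex linear summand has its complex orientation. For $SU(2)$, the following rule should be compared with \cite[Proposition 7.2]{He2}.

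\begin{lem}\label{lem:sign}
Suppose $A$ is perturbed flat with $H^*(M;\fg)=0$. Then $(-1)^{\SF(\Theta,A)}$ is the sign of the connecting isomorphism
$$\delta\colon H^*(E;\fg)\to H^{*+1}(X,T;\fg)$$
with respect to these orientations, up to a factor $\pm1$ that depends only on $G$, the dimensions of these groups, and the gluing in ordinary cohomology.
\end{lem}

\begin{proof}
Following Vishik \cite{Vi}, impose on forms $(\alpha_X,\alpha_E)$ the boundary conditions
$$\alpha_X|_T=t\,\alpha_E|_T,\qquad t\,(*\alpha_X)|_T=(*\alpha_E)|_T,\qquad 0\le t\le1.$$
They are elliptic, and give a family of Fredholm operators $D_t$ from even to odd forms. Up to the Hodge star, $D_1$ is the perturbed odd signature operator of $M$. The operator $D_0$ is the sum of the relative operator on $X$ and the absolute operator on $E$. Orient the determinant line over the contractible space of triples $(A,h,t)$. At $\Theta$, its comparison with the chosen orientations at $t=0$ and $t=1$ involves only ordinary cohomology.

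At $(A,h,1)$, this orientation differs from the canonical orientation of an invertible operator by $(-1)^{\SF(\Theta,A)}$. For $t>0$, rescaling $\alpha_X$ identifies the complex with that of $M$, so $D_t$ is invertible. Choose an operator extending forms from $E$ to $M$. It identifies the complex at time $t$ with $\Omega^*(X,T)\oplus\Omega^*(E)$, with a triangular differential whose off-diagonal entry induces $t\delta$. The derivative at $t=0$ of $D_t$, as a map from $\ker D_0$ to $\operatorname{coker}D_0$, is therefore $\delta$ in even degrees and the adjoint of $\delta$ in odd degrees. Its sign determines the canonical orientation for small $t>0$.
\end{proof}

Finally, let $E$ be the exterior of a knot $J\subset S^3$, with meridian $m_J$, longitude $l_J$, symmetrized Alexander polynomial $\Delta_J$ and Tristram--Levine signature function $\si_J$. Let $\Gamma$ be the space of irreducible perturbed flat $SU(2)$ orbits on $E$ together with a choice of eigenline of the boundary holonomy. The eigenvalues $(w,l)$ of $(m_J,l_J)$ map $\Gamma$ to $S^1\times S^1$. At a smooth point, the eigenline orients $H^2(E;su(2))\cong H^2(T;su(2))$, so the determinant line orients the tangent space $H^1(E;su(2))$. By Lemma \ref{lem:sign}, this is the orientation that gives Taubes' signs \cite{Ta} on Dehn fillings. Set
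$$\mathcal R=\{(w,1)\mid\Delta_J(w^2)=0\}.$$
Irreducible flat connections can converge to an abelian one only over $\mathcal R$ \cite{Kl}.

\begin{thm}[Herald \cite{He1,He2}]\label{thm:herald}
For small generic perturbations, $\Gamma$ is an oriented 1-manifold whose ends lie near $\mathcal R$. Its intersection number with a cycle in $(S^1\times S^1)\setminus\mathcal R$ depends only on the homology class of the cycle in that space. With signs independent of $J$ and $w$,
$$\Gamma\cdot(\{w\}\times S^1)=\pm\tfrac12\si_J(w^2)\ \text{ if }\Delta_J(w^2)\ne0,\qquad \Gamma\cdot(S^1\times\{-1\})=\pm2\Delta_J''(1).$$
\end{thm}

The second identity is Casson's surgery formula, with a factor of two because the torus double covers the pillowcase.

\section{The $SU(3)$ representations of a spliced sum with a Brieskorn sphere}\label{sec:var}

From now on $X$ is the trefoil exterior. Its group is $\langle x,y\mid x^2=y^3\rangle$, and we choose the chirality for which the meridian and longitude satisfy $\la=x^2\mu^{-6}$. By \cite{Kl}, the irreducible $SU(2)$ representations form an open arc with tangent spaces $H^1(X;su(2))$. On one of the two boundary eigenlines,
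\begin{equation}\label{eq:arc}
\mu\mapsto z=e^{i\ph/2},\qquad \la\mapsto-z^{-6},\qquad \pi/3<\ph<5\pi/3.
\end{equation}

Fix $k\ge1$ and put $p=6k-1$. For a knot $J\subset S^3$ with exterior $E$, let
$$M=M_k(J)=X\cup_TE,\qquad m_J=\la,\quad l_J=\mu\la^k.$$
If $J$ is the unknot, this is $1/k$ surgery on the trefoil, which is $\Sigma=\Sigma(2,3,p)$ up to orientation. In general it is a spliced sum of $\Sigma$ and $S^3$. All flat $SU(3)$ connections on $\Sigma$ are nondegenerate, and $\ta(\Sigma)=3k^2-k$ \cite{BHK1}. We assume that
\begin{equation}\label{eq:hyp}
\Delta_J(\zeta)\ne0\quad\text{whenever }\zeta^{2p}=1.
\end{equation}

\begin{lem}\label{lem:regular}
Every nontrivial $SU(3)$ representation of $\pi_1(M)$ is nonabelian on $X$ and regular on $T$.
\end{lem}

\begin{proof}
If $\la=m_J$ maps to the identity, the representation is trivial on $E$. It then kills $\mu$, and so it is trivial. In particular, a nontrivial representation is nonabelian on $X$.

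The trefoil group is generated by two conjugates of $\mu$. If $\mu$ has a repeated eigenvalue, these two generators have a common eigenvector. So representations that are irreducible on $X$ are regular. If the restriction to $X$ is reducible, then $\mu$ has distinct eigenvalues on the rank two summand, and $\la$ has determinant one on each summand. Should two of the three characters of $\pi_1(T)$ agree, $\la$ would have eigenvalue $1$ on the rank two summand and would map to the identity.
\end{proof}

\begin{prop}\label{prop:abelian}
The flat connections on $M$ that are abelian on $E$ are isolated and nondegenerate, and they contribute $3k^2-k$ to $\ta(M)$.
\end{prop}

\begin{proof}
They correspond to the representations of $\pi_1(X)$ that kill $\mu\la^k$, that is, to flat connections on $\Sigma$. The trivial one is nondegenerate and is not counted, so consider a nontrivial one. We have $\la^p=x^{-2}$, and $x^2$ maps to a scalar or to a conjugate of $\diag(-1,-1,1)$. The ratios of the eigenvalues of $m_J$ are thus $2p$-th roots of unity, and they differ from $1$ by Lemma \ref{lem:regular}.

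By \eqref{eq:hyp}, the root spaces of $su(3)$ are acyclic on $E$. Hence $H^*(E;su(3))=H^*(E;\R)\otimes\ft$, just as for a solid torus, and the restriction maps to $T$ agree. So do the orientations, since the root spaces are complex. Therefore $H^*(M;su(3))=H^*(\Sigma;su(3))$, and by Lemma \ref{lem:sign} the irreducible connections have the same signs on $M$ as on $\Sigma$. The reducible ones have weight zero on both.
\end{proof}

The remaining flat orbits form a compact set $\mathcal Z$. They are nonabelian on both sides and regular on $T$, and these conditions persist under small perturbations. Define a path in $S^1\times S^1$ by
\begin{equation}\label{eq:gamma}
\gamma(\ph)=\big(e^{i(\pi-3\ph)/2},\,e^{-ip\ph}\big),\qquad\pi/3\le\ph\le5\pi/3.
\end{equation}
It meets the circle $l=1$ exactly when $s=e^{i\ph}$ belongs to
$$S_k=\{s=e^{i\ph}\mid s^p=1,\ \pi/3<\ph<5\pi/3\}.$$
At such a point $w^2=-s^{-3}$, so $\gamma$ avoids $\mathcal R$ by \eqref{eq:hyp}.

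\begin{prop}\label{prop:components}
The perturbation can be chosen so that $\Gamma$ is transverse to $\gamma$, and the contribution of $\mathcal Z$ to $\ta(M)$ comes from one nondegenerate irreducible connection for each point of $\Gamma\cap\gamma$.
\end{prop}

\begin{proof}
We begin with the connections that are reducible on both sides. Each side has an invariant line, and both lines are eigenlines of the boundary holonomy. So they are equal or orthogonal.

If they are equal, the connection reduces to $SU(2)$ on the homology sphere $M$. By \eqref{eq:arc}, such gluing orbits correspond to the intersections of $\Gamma$ with the path
$$\gamma'(\ph)=\big(-z^{-6},(-1)^kz^{-p}\big),\qquad z=e^{i\ph/2}.$$
They are circles. This path also avoids $\mathcal R$, because $l=1$ implies $z^{2p}=1$.

If they are orthogonal, let $e_1$ span the invariant line of $E$ and $e_3$ that of $X$. This orders the three eigenlines. On each side the connection is an $SU(2)$ connection twisted by a flat line bundle. So for some $u,v\in S^1$, and some point of $\Gamma$ over $(w,l)$,
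\begin{equation}\label{eq:match}
\begin{aligned}
\mu&\mapsto\diag(vz^{-1},vz,v^{-2}),&\la&\mapsto\diag(-z^6,-z^{-6},1),\\
m_J&\mapsto\diag(u^{-2},uw,uw^{-1}),\quad&l_J&\mapsto\diag(1,l,l^{-1}).
\end{aligned}
\end{equation}
The third entry of $m_J=\la$ gives $u=w$, and the first entry of $l_J=\mu\la^k$ gives $v=z(-z^{-6})^k$. With $s=z^2$, the remaining equations are
\begin{equation}\label{eq:reduced}
w^2=-s^{-3},\qquad l=s^{-p}.
\end{equation}
The only ambiguity in this description is to twist the $SU(2)$ connection and the line bundle on one side simultaneously by the character of order two. We remove it by taking $z$ as in \eqref{eq:arc} and $w$ as in \eqref{eq:gamma}. Thus these gluing orbits correspond bijectively to the points of $\Gamma\cap\gamma$. Each is a single irreducible connection.

The irreducible flat $SU(2)$ orbits on $E$ lying over $\gamma\cup\gamma'$ form a compact set, since the paths avoid $\mathcal R$. If one of them had a nontrivial $SO(3)$ stabilizer, it would be isomorphic to its twist by the character of order two, which forces $w^2=-1$ and $l=\pm1$. On $\gamma$, the equation $w^2=-1$ makes $s$, and hence $l$, a primitive cube root of unity. On $\gamma'$, the two equations give $(z^2)^6=-1$ and $(z^2)^p=1$, which is impossible for odd $p$. So the stabilizers are trivial.

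Lemma \ref{lem:trans} now provides a perturbation on $E$, pulled back from $SO(3)$, that makes $\Gamma$ smooth along both paths and transverse to them. Regard it as a $U(2)$ perturbation. It does not involve the determinant, so the description above remains valid. The resulting finitely many gluing orbits are transverse. For the circles this uses the fact that $M$ is a homology sphere, and for the points it follows by eliminating $u$ and $v$ as above. Lemma \ref{lem:normal} makes them nondegenerate, without changing the set of solutions that are reducible on both sides. The circles contribute zero.

After removing these components we are left with a compact set of perturbed flat orbits, each irreducible on at least one side. We treat the cases
$$(G_X,G_E)=(U(2),SU(3)),\quad(SU(3),U(2)),\quad(SU(3),SU(3))$$
in this order, taking each perturbation much smaller than the previous ones. At each stage the earlier types are absent from the remaining set. As irreducibility is an open condition, they stay absent, and the orbits of the current type form a compact subset. Apply Lemma \ref{lem:trans} to $X$ and then to $E$, and follow with Lemma \ref{lem:normal}. The orbits of the current type become finitely many nondegenerate gluing orbits. These are tori of dimension one or two, so they contribute zero, and we remove them. Nothing is left after the third stage.
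\end{proof}

\section{Isolated components and knot signatures}\label{sec:count}

\begin{thm}\label{thm:splice}
For each $k\ge1$ there are signs $\ep,\ep'$ such that, for every knot $J\subset S^3$ satisfying \eqref{eq:hyp},
$$\ta(M_k(J))=3k^2-k+2\ep\,\Delta_J''(1)+\frac{\ep'}2\sum_{s\in S_k}\si_J(-s^{-3}).$$
\end{thm}

\begin{proof}
We apply Lemma \ref{lem:sign} to the connections of Proposition \ref{prop:components}, in the frame $e_1,e_2,e_3$. The summands $\fn_X$ and $\fn_E$ are complex and acyclic, so they do not affect the orientations. Taking orthogonal complements in $\ft$, the three parts of $\delta$ are the natural maps
$$\fz_E\to\ft/\fz_X,\qquad H^1(E;\fg_E)\to H^1(T;\ft)/H^1(X;\fg_X),\qquad\fz_E^\perp\to\ft/\fz_X^\perp.$$
The first and third are the same at every point.

On $X$, the parameters $(\ph,v)$ range over a connected set along which the cohomology with coefficients in $\fg_X$ has constant dimension. So the determinant orientation agrees with the orientation of $H^1(X;\fg_X)$ by $(\ph,v)$, up to a constant sign. On $E$, the complex for $\fg_E=su(2)\oplus\fz_E$ splits, and its second summand is untwisted. So the determinant orientation agrees with the product of the orientation of $\Gamma$ and that of the circle of values of $u$, up to a sign independent of the point and of $J$.

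It follows that $(-1)^{\SF(\Theta,A)}$ is a constant times the sign of the Jacobian of the matching equations for \eqref{eq:match}. In logarithmic coordinates these equations are linear in $u,v,z,w,l$, with constant coefficients. Eliminating $u$ and $v$ leaves \eqref{eq:reduced}, so this sign is a constant times the sign of the intersection of $\Gamma$ and $\gamma$. Hence $\mathcal Z$ contributes $\pm\Gamma\cdot\gamma$, with a sign independent of $J$.

Both endpoints of $\gamma$ lie on the circle $w=1$, which $\Gamma$ misses because $m_J$ normally generates $\pi_1(E)$ and $\Delta_J(1)\ne0$. Close $\gamma$ up along that circle. The path $\gamma$ runs once around the $w$ direction, and crosses $l=1$ once for each $s\in S_k$, always in the same sense. In the complement of $\mathcal R$, the resulting loop is therefore homologous to the sum of $\pm(S^1\times\{-1\})$, of coherently oriented vertical circles through these crossings, and of a multiple of $\{1\}\times S^1$. Theorem \ref{thm:herald} and Proposition \ref{prop:abelian} give the formula.
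\end{proof}

\begin{rem}
For $k=0$ and $J$ a second copy of the trefoil, equations \eqref{eq:reduced} become $s^8=1$, with the four admissible solutions $s=\pm i,\ e^{\pm3\pi i/4}$. These are the intersection points found in \cite{BHi}, where the count is then multiplied by four to allow for discrete gluing parameters. We do not obtain that extra factor, since the two invariant lines order the eigenlines. The term in question cancels in the proofs of our main theorems.
\end{rem}

Theorem \ref{thm:splice} already shows, with no assumption from complexity theory, that a product formula like that of \cite{BHi} cannot extend to all spliced sums.

\begin{cor}
There are no finitely many complex-valued invariants $f_i,g_i$ of knots in homology spheres such that the spliced sum along $K_1$ and $K_2$ always has $\ta=\sum_if_i(K_1)g_i(K_2)$.
\end{cor}

\begin{proof}
For $n\ge2$, let $J_n$ be a twist knot with Alexander polynomial $1-n(2-t-t^{-1})$. It satisfies \eqref{eq:hyp}. For one choice of chirality, $\si_{J_n}(\zeta)$ is $-2$ if $n|1-\zeta|^2>1$ and $0$ if $n|1-\zeta|^2<1$. The points $-s^{-3}$ closest to $1$ are $e^{\pm\pi i/p}$. So the signature sum, as a function of $n$, has its last jump at $|1-e^{\pi i/p}|^{-2}$, which tends to infinity with $k$. These functions span an infinite dimensional space, and the matrix $\big(\ta(M_k(J_n))\big)_{k,n}$ has infinite rank.
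\end{proof}

\section{Quadratic congruences and roots of unity}\label{sec:arith}

An instance of the subset sum problem consists of positive integers $a_0,a_1,\dots,a_\nu$ written in binary. We denote by $N$ the number of subsets $I\subset\{1,\dots,\nu\}$ with $\sum_{i\in I}a_i=a_0$. Deciding whether $N>0$ is $\mathsf{NP}$-complete. Computing $N$ is $\sharpP$-hard: counting the perfect matchings of a bipartite graph is $\sharpP$-hard \cite{Va}, and it becomes a special case when the incidence vectors of the edges are read as integers in a large base.

The next lemma is a counting version, with a gap, of the reduction of Manders and Adleman \cite{MA}.

\begin{lem}\label{lem:MA}
Fix an integer $g\ge1$. From an instance of subset sum one can compute in polynomial time positive integers $H$ and $b>gH$ such that
$$x\equiv1\pmod4,\qquad x(H-x)\equiv0\pmod b,\qquad|x|\le gH$$
has exactly $N$ solutions, all of which satisfy $0<x\le H$. We may take $b$ larger than any given constant.
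\end{lem}

\begin{proof}
Put $c_0=-a_0$ and $c_i=a_i$ for $1\le i\le\nu$. Choose $c_{\nu+1}\in\{1,2\}$ so that $3\nmid\sum c_i$. Let $R$ be a power of $3$ exceeding $\sum|c_i|$ and the given constant. Let $\ell_0,\dots,\ell_{\nu+1}$ be the first primes greater than $3$, let $B_i$ be the least power of $\ell_i$ exceeding $16g(\nu+2)R$, and put $B=\prod B_i$. Choose $0<e_i\le8R$, not divisible by $\ell_i$, such that $\theta_i=e_iB/B_i$ satisfies
$$\theta_i\equiv c_i\pmod R,\qquad(\theta_0,\dots,\theta_{\nu+1})\equiv(1,0,\dots,0,2)\pmod4.$$
This is possible because the congruences leave two candidates for $e_i$, which differ by $4R$. Set $H=\sum\theta_i$ and $b=RB$. Then $2gH<B$.

Modulo $B_i$, the number $H\equiv\theta_i$ is a unit. So $B_i$ divides $x(H-x)$ exactly when $x\equiv0$ or $x\equiv\theta_i\pmod{B_i}$. Hence $B$ divides $x(H-x)$ exactly when $x\equiv\sum_{i\in I}\theta_i\pmod B$ for a subset $I\subset\{0,\dots,\nu+1\}$, which is then unique. If $|x|\le gH$, this congruence is an equality.

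The condition $x\equiv1\pmod4$ now says that $0\in I$ and $\nu+1\notin I$. Since $3\nmid H$, the number $R$ divides $x(H-x)$ exactly when it divides $x$ or $H-x$. The second case cannot occur, because $0<\sum_{i\notin I}c_i<R$. The first says that $\sum_{i\in I}c_i=0$.
\end{proof}

We next define one Laurent polynomial that will detect all of these congruences. For $t_j=e^{i\ph_j}$, put
\begin{align}
F&=\sin\ph_1\sin\ph_2+\cos\ph_1+\cos^2\ph_1,\notag\\
Q&=2^{10}\big(F^4+\cos^{10}\ph_1+(1-\cos\ph_2)^5\big),\notag\\
P(t,t_1,t_2)&=(2-t-t^{-1})\,(2-t_1t_2-t_1^{-1}t_2^{-1})\,Q(t_1,t_2).\label{eq:P}
\end{align}
Then $P$ has integer coefficients and is unchanged when all three variables are inverted.

On the real torus, $Q$ is nonnegative and vanishes only at $(\ph_1,\ph_2)=\pm(\pi/2,0)$. Write $\ph_1=\pi/2+\xi$, $\ph_2=\eta$ and
$$D=\eta-\xi+\xi^2.$$
Near $\xi=\eta=0$ we have $\eta=O(|D|+|\xi|)$ and
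$$F=\cos\xi\sin\eta-\sin\xi+\sin^2\xi=D+O(|D|^3+|\xi|^3).$$
So $Q$ is bounded above and below by positive multiples of $D^4+\xi^{10}$ on a small open neighborhood $\mathcal U$ of $(\pi/2,0)$. We take $\mathcal U$ so small that $|\ph_1+\ph_2-\pi/2|<\pi/12$ on it.

For integers $k_1,k_2$ with $k=k_1+k_2\ge1$, set
$$P_{k_1,k_2}(t)=P(t,t^{-2k_1},t^{-2k_2}),\qquad \Pi(s)=P_{k_1,k_2}(-s^{-3})\quad(s\in S_k).$$
In the evaluation of $\Pi(s)$ we have $t_j=s^{6k_j}$ and $t_1t_2=s$. The second factor of \eqref{eq:P} therefore lies between $1$ and $4$. The first is at least $4/p^2$, since $t^p=-1$, and it is at least $2-\sqrt2$ when $(\ph_1,\ph_2)\in\mathcal U$. Thus there is an integer $c\ge1$, independent of $k_1$, $k_2$ and $s$, such that
\begin{equation}\label{eq:bounds}
\begin{aligned}
c^{-1}(D^4+\xi^{10})\le\Pi(s)&\le c\,(D^4+\xi^{10})&&\text{if }(\ph_1,\ph_2)\in\mathcal U,\\
\Pi(s)&\ge c^{-1}p^{-2}&&\text{if }(\ph_1,\ph_2)\notin\pm\mathcal U.
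\end{aligned}
\end{equation}
Note also that $\Pi(s^{-1})=\Pi(s)$.

\begin{prop}\label{prop:lattice}
From an instance of subset sum one can compute in polynomial time integers $k_1,k_2$ with $k=k_1+k_2\ge1$, and integers $n,n'\ge2$, with the following property. We have $n\Pi(s)<1$ for exactly $2N$ elements $s\in S_k$ and $n\Pi(s)>1$ for the others, while $n'\Pi(s)>1$ for all $s\in S_k$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:MA} with $g=2c$. All implied constants below are absolute, and we take $b$ large enough to absorb them. Let $q$ be the least odd power of $11$ with $q\ge b^{10}$. Choose integers $j$ and $r\equiv1\pmod{66}$ with
$$\Big|4q\Big(j+\frac Hb\Big)-\frac{8q^2}{\pi b}\Big|\le4q,\qquad\Big|r-4q\Big(j+\frac Hb\Big)\Big|\le33.$$
Then $r$ is comparable to $q^2/b$, and
\begin{equation}\label{eq:tune}
\frac r{4q}=j+\frac Hb+O(1/q),\qquad\frac{\pi r}{8q^2}=\frac1b+O(1/q).
\end{equation}
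The numbers $q$ and $r$ are coprime, $q\equiv3\pmod4$, and $p=qr\le q^3$ has the form $6k-1$. Choose $0\le k_1<p$ with $k_1\equiv k\pmod q$ and $k_1\equiv0\pmod r$, and put $k_2=k-k_1$. Finally, set $\kappa=(\pi H/2q)^{10}$, choose $n$ with $3c\kappa\le1/n\le4c\kappa$, and put $n'=2cq^{10}$. All these choices can be made in polynomial time, and
$$q^{-10}\le\kappa=O(q^{-9}).$$

The map $s\mapsto(t_1,t_2)$ is the Chinese remainder isomorphism from the $p$-th roots of unity to pairs consisting of a $q$-th and an $r$-th root of unity. Every such pair in $\mathcal U$ comes from an element of $S_k$. These pairs are the points of $\mathcal U$ of the form
$$\xi=\frac{\pi x}{2q},\qquad\eta=\frac{2\pi y}r,\qquad x,y\in\Z,\quad x\equiv1\pmod4.$$
By \eqref{eq:tune},
$$D=\frac{2\pi}r\big(\beta+O(x^2/q)\big),\qquad\text{where }\ \beta=y-jx-\frac{x(H-x)}b\in\tfrac1b\Z.$$
We distinguish three cases and use \eqref{eq:bounds}.
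\begin{enumerate}
\item[A.] If $|x|>gH$, then $\Pi(s)>c^{-1}g^{10}\kappa>1/n$.
\item[B.] If $|x|\le gH$ and $\beta\ne0$, then $|D|\ge\pi/(rb)$, because $|x|<b$. So $\Pi(s)$ is at least a constant times $q^{-8}$, and exceeds $1/n$.
\item[C.] If $|x|\le gH$ and $\beta=0$, then $x$ is a solution as in Lemma \ref{lem:MA}, so $\xi^{10}\le\kappa$. Also $D^4=O(b^{12}q^{-12})$, which is at most $\kappa$. Hence $\Pi(s)\le2c\kappa<1/n$.
\end{enumerate}
Conversely, each of the $N$ solutions $x$ determines one integer $y$ with $\beta=0$, and the corresponding point lies in $\mathcal U$ because $\xi$ and $D$ are small. By symmetry there are $N$ more points with $n\Pi(s)<1$ in $-\mathcal U$. Outside $\pm\mathcal U$ we have $\Pi(s)\ge c^{-1}q^{-6}>1/n$.

Since $x\ne0$, the bounds \eqref{eq:bounds} also give $\Pi(s)\ge c^{-1}q^{-10}>1/n'$ for every $s\in S_k$.
\end{proof}

\section{A link with prescribed signatures}\label{sec:link}

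Let $U\subset S^3$ be an unknot and $V$ its exterior. Let $\mu$ and $\la$ be the meridian and longitude of the solid torus $V$, so that $\la$ is a meridian of $U$. Let $T_1,T_2$ be two parallel, unlinked copies of the core of $V$, with meridians $\mu_1,\mu_2$, and put $V_0=V\setminus(T_1\cup T_2)$. The group $H_1(V_0)$, written multiplicatively, is free abelian on $\la,\mu_1,\mu_2$, and $\mu=\mu_1\mu_2$.

A crossing change of a null-homotopic knot in $V_0$ has a sign $\ep$. The two lobes of the intermediate singular knot have homology classes $\alpha$ and $\alpha^{-1}$. We call $\ep(\alpha+\alpha^{-1}-2)\in\Z[H_1(V_0)]$ the \emph{weight} of the crossing change. The following is a variant of Levine's realization of Alexander polynomials \cite{Le}.

\begin{lem}\label{lem:C}
There is a knot $C\subset V_0$, obtained from a trivial knot by crossing changes of total weight $-P(\la,\mu_1^2,\mu_2^2)$, such that $T_1\cup T_2\cup C$ is an unlink in $S^3$.
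\end{lem}

\begin{proof}
This polynomial is symmetric and its coefficients sum to zero, so it can be written as $\sum_j\ep_j(\alpha_j+\alpha_j^{-1}-2)$. Start with a trivial knot in a small ball. For each $j$, push a finger around a loop in the class $\alpha_j$ and make a clasp of sign $\ep_j$.

Each clasp can be undone by a crossing change guided by a short framed arc. Before making these changes, isotope the arcs rel endpoints in the complement of the knot and of $T_1\cup T_2$, keeping them disjoint but allowing them to cross $U$. Each passage through $U$ multiplies the class of the lobe by $\la^{\pm1}$. We can therefore arrange that the $j$-th class is $\alpha_j|_{\la=1}$.

Now make the crossing changes, and call the result $C$. If we forget $U$, we have only undone the clasps, so $T_1\cup T_2\cup C$ is an unlink. The second set of changes has total weight $P(1,\mu_1^2,\mu_2^2)$, which is zero.
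\end{proof}

Fix such a knot $C$. Identify $V$ with a tubular neighborhood of the trefoil, matching $\mu$ and $\la$ with the curves of the same names on $\partial X$, and let
$$L\subset S^3=X\cup V$$
be the image of $T_1\cup T_2\cup C$. This identification preserves linking numbers and zero framings, and the linking numbers of $L$ vanish. We write $L(k_1,k_2,n)$ for the homology sphere obtained by $(1/k_1,1/k_2,1/n)$ surgery on $L$.

\begin{prop}\label{prop:knot}
Let $k=k_1+k_2\ge1$ and $n\ge2$. Then $L(k_1,k_2,n)=M_k(J)$ for a knot $J\subset S^3$ with
$$\Delta_J(t)=1-nP_{k_1,k_2}(t).$$
This knot satisfies \eqref{eq:hyp} and $\Delta_J''(1)=0$. Up to an overall sign convention, for every root of unity $\zeta$,
$$\si_J(\zeta)=\begin{cases}0&\text{if }nP_{k_1,k_2}(\zeta)<1,\\-2&\text{if }nP_{k_1,k_2}(\zeta)>1.\end{cases}$$
\end{prop}

\begin{proof}
Perform the same surgery on the unlink $T_1\cup T_2\cup C$. The result is $S^3$, and $U$ becomes a knot $J$ whose exterior $E$ is the surgered solid torus $V$. Its meridian is $\la$. In $H_1(E)$ we have $\mu_j=\la^{-k_j}$, so its longitude is $\mu\la^k$. Hence $L(k_1,k_2,n)=X\cup E=M_k(J)$.

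After the surgeries on $T_1$ and $T_2$ alone, $V$ is still a solid torus, so $U$ is still unknotted, and $C$ is null-homotopic in its exterior. Let $t$ be the class of $\la$. A crossing change alters the equivariant linking number of $C$ with its zero-framed push-off by the image of its weight in $\Z[t^{\pm1}]$. This linking number is therefore $-P_{k_1,k_2}(t)$.

Replace $1/n$ surgery on $C$ by $+1$ surgery on $n$ zero-framed parallel copies. Their equivariant linking matrix is
$$\Lambda(t)=\mathrm{Id}-P_{k_1,k_2}(t)\,\mathbf 1,$$
where $\mathbf 1$ is the $n\times n$ matrix of ones. This matrix presents the Blanchfield pairing of $J$, so $\Delta_J=\det\Lambda$ and $\si_J(\zeta)=\sign\Lambda(\zeta)-\sign\Lambda(1)$; see \cite{BF}. The eigenvalues of $\Lambda(\zeta)$ are $1$, with multiplicity $n-1$, and $1-nP_{k_1,k_2}(\zeta)$. The last is nonzero because $P_{k_1,k_2}(\zeta)$ is an algebraic integer and $1/n$ is not.

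Finally, each of the first two factors of \eqref{eq:P} gives $P_{k_1,k_2}$ a double zero at $t=1$. So $\Delta_J''(1)=0$.
\end{proof}

\section{The complexity of the $SU(3)$ Casson invariant}\label{sec:main}

\begin{thm}\label{thm:link}
For the fixed three-component link $L$, computing $\ta(L(k_1,k_2,n))$ from the binary expansions of $k_1,k_2,n$ is $\sharpP$-hard. More precisely, from an instance of subset sum with $N$ solutions one can compute in polynomial time integers $k_1,k_2,n,n'$ such that
$$\big|\ta(L(k_1,k_2,n))-\ta(L(k_1,k_2,n'))\big|=2N.$$
\end{thm}

\begin{proof}
Take the integers of Proposition \ref{prop:lattice}. By Proposition \ref{prop:knot}, Theorem \ref{thm:splice} applies to both manifolds, with the same $k$ and with $\Delta_J''(1)=0$. For $n'$, every signature in the sum equals $-2$. For $n$, exactly $2N$ of them vanish and the others equal $-2$.
\end{proof}

This does not yet prove hardness for triangulations, because the usual triangulation of a $1/j$ filling has about $|j|$ tetrahedra, which is exponential in the length of $j$. We get around this by replacing the three surgery solid tori with exteriors of iterated cables.

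Fix a triangulation of a torus marked by a basis $(\mu,\la)$. A \emph{$j$-filling} is the exterior of a knot $K_j\subset S^3$, with its boundary marked so that $\la$ is the meridian of $K_j$ and $\mu\la^j$ is its longitude. When $K_j$ is the unknot, gluing in a $j$-filling is $1/j$ surgery.

\begin{lem}\label{lem:fill}
There is a finite list of triangulated blocks, bounded by marked tori, with the following property. Given an integer $j$ and an odd number $p\ge3$, one can construct in time polynomial in $\log p+\log(2+|j|)$ a chain of these blocks which is a $j$-filling whose knot satisfies \eqref{eq:hyp}.
\end{lem}

\begin{proof}
A solid torus is a $0$-filling. Attaching a copy of $T\times[0,1]$ whose two markings differ by a Dehn twist along $\la$ turns a $j$-filling into a $(j\pm1)$-filling with the same knot.

For the last block, take a solid torus with meridian $\la$ and remove a neighborhood of an interior copy of the curve $\mu^2\la$. Mark the new boundary by its meridian $\la'$ and by the class $\mu'$ homologous to $\mu^2$. In the homology of this block, $\la=\la'^2$. Since $\mu^2\la=(\mu\la^j)^2\la^{1-2j}$, attaching it to a $j$-filling gives the exterior of the $(2,1-2j)$ cable of $K_j$. The longitude of the cable is homologous to $(\mu\la^j)^2=\mu'\la'^{4j}$, so we obtain a $4j$-filling. Its Alexander polynomial is $\Delta_{K_j}(t^2)$ times that of the $(2,2j-1)$ torus knot.

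We use this block only when $2j-1$ is prime to $p$. By induction, every root of every Alexander polynomial that occurs is then a root of unity whose order has an odd prime factor not dividing $p$. This implies \eqref{eq:hyp}.

To reach a given $j$, let $j'$ be the integer between $0$ and $j/4$ closest to $j/4$ for which $2j'-1$ is prime to $p$. By Iwaniec's theorem \cite{Iw}, the gaps between consecutive integers prime to $2p$ are $O(\log^2p)$. Hence $|j-4j'|=O(\log^2p)$. Construct a $j'$-filling recursively, stopping at $0$, and then attach one cable block and $|j-4j'|$ twist blocks. The recursion has depth $O(\log(2+|j|))$.
\end{proof}

The treewidth of a triangulation is that of its dual graph.

\begin{thm}\label{thm:tri}
There is a constant $d$ such that computing $\ta(M)$ from a triangulation of a homology 3-sphere $M$ is $\sharpP$-hard, even for triangulations of treewidth at most $d$. Deciding whether two such triangulated homology spheres have different $SU(3)$ Casson invariants is $\mathsf{NP}$-hard.
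\end{thm}

\begin{proof}
Given an instance of subset sum, take $k_1,k_2,n,n'$ from Proposition \ref{prop:lattice} and let $p=6(k_1+k_2)-1$. Fix a triangulation of the exterior of $L$ extending the standard one on its three marked boundary tori. Attach the $k_1$-, $k_2$- and $n$-fillings of Lemma \ref{lem:fill}, and call the result $\widehat M(n)$. Define $\widehat M(n')$ in the same way, with the same first two fillings. Both triangulations are constructed in polynomial time. They consist of blocks from a finite list arranged along a tree, so their treewidth is bounded by an absolute constant.

Let $J\subset S^3$ be the knot of Proposition \ref{prop:knot}. The cores of the three surgery solid tori form an unlink in this $S^3$, and their linking numbers with $J$ are $1$, $1$ and $0$. Replacing these solid tori by our fillings is the satellite operation with companions $K_{k_1}$, $K_{k_2}$ and $K_n$. It produces a knot $\widehat J\subset S^3$ with the same meridian and longitude as $J$, and $\widehat M(n)=M_k(\widehat J)$. The satellite formulas for the Alexander polynomial and the signature \cite{Li} give
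$$\Delta_{\widehat J}=\Delta_J\,\Delta_{K_{k_1}}\Delta_{K_{k_2}},\qquad\si_{\widehat J}=\si_J+\si_{K_{k_1}}+\si_{K_{k_2}}.$$
So $\widehat J$ satisfies \eqref{eq:hyp}, and Theorem \ref{thm:splice} applies. The terms coming from $K_{k_1}$ and $K_{k_2}$ are the same for $n$ and $n'$. As in the proof of Theorem \ref{thm:link}, we conclude that
$$\big|\ta(\widehat M(n))-\ta(\widehat M(n'))\big|=2N,$$
which proves both assertions.
\end{proof}

\end{document}
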